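\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqD}{\overset{d}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}

\title{A short proof of tightness for supercritical\\ Liouville first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

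\begin{document}
\maketitle

\begin{abstract}
\emph{Liouville first passage percolation (LFPP)} with parameter $\xi>0$ assigns to a planar path the integral along it of $e^{\xi h_\ep^*}$, where $h_\ep^*$ is the Gaussian free field mollified at scale $\ep$. Ding and Gwynne proved that for every $\xi>0$ the re-scaled LFPP metrics have subsequential limits in the topology on lower semicontinuous functions, and that these limits are metrics.

We give a short proof of their theorem which takes no result about LFPP as an input. The main step bounds the variance of the log-distance across a round annulus by the \emph{logarithm} of the ratio of the distances around and across annuli. It combines a hole-filling inequality for the geodesic with rotation invariance and hypercontractivity. This replaces the Efron--Stein induction and the percolation tail estimates of the earlier proof. The positivity of the distance exponent $Q$, previously an input, comes out as a corollary.
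\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definition of Liouville first passage percolation}

Write $h$ for the whole-plane Gaussian free field (GFF) with covariance kernel $-\log|x-y|$, and $h_r(z)$ for its average over $\bdy B_r(z)$. We normalize so that $h_1(0)=0$. Put $p_t(z)=(2\pi t)^{-1}e^{-|z|^2/2t}$ and $h_\ep^*:=h*p_{\ep^2/2}$. Given $\xi>0$, the \emph{LFPP metric} is
\[
D_h^\ep(z,w):=\inf_{P:z\to w}\int_P e^{\xi h_\ep^*(x)}\,|dx| .
\]
Here and below, paths are rectifiable; piecewise $C^1$ paths give the same infimum. The normalizing constant $\frk a_\ep$ is the median of the least $D_h^\ep$-length of a path in $[0,1]^2$ from the left side to the right side.

\begin{prop}\label{prop-Q}
For every $\xi>0$ there is a number $Q=Q(\xi)>0$ with $\frk a_\ep=\ep^{1-\xi Q+o(1)}$ as $\ep\to0$. The function $Q$ is strictly decreasing.
\end{prop}

Set $\xi_{\mathrm{crit}}:=\inf\{\xi:Q(\xi)=2\}$. In the \emph{supercritical} phase $\xi>\xi_{\mathrm{crit}}$ we then have $Q<2$. Our proof of tightness does not distinguish between the phases.

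\subsection{Main results}

Let $\mcl X$ be the set of lower semicontinuous functions $\C\times\C\to[0,\infty]$. Following~\cite{beer,dg}, we say that $f_n\to f$ in $\mcl X$ when the following hold for all $(z,w)$.
\begin{enumerate}[(A)]
\item $\liminf f_n(z_n,w_n)\ge f(z,w)$ for every sequence $(z_n,w_n)\to(z,w)$.
\item $f_n(z_n,w_n)\to f(z,w)$ for some sequence $(z_n,w_n)\to(z,w)$, called a \emph{recovery sequence}.
\end{enumerate}
This is set convergence of epigraphs, and it makes $\mcl X$ a compact metrizable space~\cite[Chapters 4 and 7]{rw}. The substance of the next theorem therefore lies in assertions 2--4.

\begin{thm}[Ding--Gwynne]\label{thm-tight}
Fix $\xi>0$. Any sequence of values of $\ep$ tending to $0$ has a subsequence $\mcl E$ along which the following hold.
\begin{enumerate}
\item $\frk a_\ep^{-1}D_h^\ep$ converges in law in $\mcl X$ to some $D_h$.
\item Almost surely $D_h$ is a metric on $\C$ with values in $[0,\infty]$. The same is true of every subsequential limit.
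\item Jointly with this convergence, $\{\frk a_\ep^{-1}D_h^\ep(u,v)\}_{u,v\in\Q^2}$ converges in law to $\{D_h(u,v)\}_{u,v\in\Q^2}$.
\item For rational $r>0$, the ratio $r\frk a_{\ep/r}/\frk a_\ep$ has a limit $\frk c_r$, and $\frk c_r=r^{\xi Q+o(1)}$ both as $r\to0$ and as $r\to\infty$.
\end{enumerate}
\end{thm}

The same estimates give the description of the limit in~\cite[Theorem 1.3]{dg}. Call $z$ \emph{singular} if $D_h(z,w)=\infty$ for all $w\ne z$, and \emph{$\alpha$-thick} if $\liminf_{r\to0}h_r(z)/\log(1/r)\ge\alpha$.

\begin{thm}[Ding--Gwynne]\label{thm-properties}
Any subsequential limit in law $(h,D_h)$ of $(h,\frk a_\ep^{-1}D_h^\ep)$ a.s.\ has the following properties.
\begin{enumerate}
\item $D_h$ is finite Lebesgue-a.e.\ on $\C\times\C$.
\item Sets bounded for $D_h$ are bounded for the Euclidean metric.
\item The identity $(\C,D_h)\to(\C,|\cdot|)$ is locally H\"older with every exponent below $[\xi(Q+2)]^{-1}$. Its inverse is discontinuous when $\xi>\xi_{\mathrm{crit}}$.
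\item On the set of non-singular points, $D_h$ is finite and complete.
\item There is a $D_h$-geodesic between any two non-singular points.
\item For $\alpha>Q$, all $\alpha$-thick points are singular.
\end{enumerate}
\end{thm}

\subsection{Relation to earlier work}

Tightness was proven for small $\xi$ in related models in~\cite{dd,df}, for $\xi<\xi_{\mathrm{crit}}$ in~\cite{dddf}, and for all $\xi$ in~\cite{dg}. Uniqueness of the limit was shown later~\cite{gm-unique,dg-unique} and is not addressed here. The paper~\cite{dgz} proves tightness in all dimensions by another method, but only in the subcritical phase.

The proof in~\cite{dg}, which to our knowledge is the only one covering all $\xi$, has three parts. First, it imports from~\cite{dddf} a Russo--Seymour--Welsh (RSW) estimate and tail bounds obtained by percolation arguments. Second, it imports the theorem $Q>0$ of~\cite{dgs}, which concerns the discrete GFF and has to be transferred to the continuum. Third, it runs an induction over scales, in which the Efron--Stein inequality is applied to a conditional expectation for a truncated field.

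Of these ingredients we keep only the RSW estimate, and we prove it. We need no induction and no truncated kernel, and tightness of crossing distances is obtained before anything is known about $Q$. The outside results we use are the classical Gaussian facts in Appendix~\ref{sec-appendix}, the compactness of $\mcl X$, and, for Theorem~\ref{thm-properties} only, the existence of thick points~\cite{hmp} and the midpoint criterion for geodesics~\cite{bbi}.

Several of the ideas come from elsewhere.
\begin{itemize}
\item Proving RSW through approximate conformal invariance is due to Dub\'edat and Falconet~\cite{df}; see also~\cite{dddf}. Lemma~\ref{lem-rsw} is a version of their argument.
\item Hypercontractive variance bounds go back to Talagrand~\cite{talagrand}, and their use in first passage percolation to Benjamini, Kalai and Schramm~\cite{bks}. We use the Gaussian form developed by Chatterjee~\cite{chatterjee}. It is combined with symmetry, for thresholds in Gaussian percolation, in~\cite{rivera,mrv}.
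\item Hole-filling is Widman's technique from elliptic regularity~\cite{widman}. Related iterations over annuli appear, for the limiting metric, in~\cite{dg-reg}.
\item Lemma~\ref{lem-good} is a white-noise analog of~\cite[Lemma 3.1]{gm-local}. Comparing two metrics through good annuli, as in Proposition~\ref{prop-scaling}, follows~\cite{gm-local,dg-const}. Comparing two values of $\xi$ along one path follows~\cite{gp}.
\item The use of short circuits to join paths in Section~\ref{sec-tight}, and the midpoint argument there, follow~\cite[Section 5]{dg}.
\end{itemize}
What we believe to be new is the way Lemmas~\ref{lem-hole} and~\ref{lem-var} close the variance estimate, and the resulting proof that $Q>0$.

\subsection{Outline}

In \textbf{Section~\ref{sec-prelim}} we replace $h_\ep^*$ by a stationary field.

\textbf{Section~\ref{sec-conc}} contains the main argument. Let $V$ bound the variance of the log-distance across an annulus, for all mollification scales down to $\ep$. By Chebyshev's inequality and RSW, in most annuli the distance around is at most $\Lambda$ times the distance across, where
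\[
\log\Lambda\le C(1+\sqrt V).
\]
Suppose that a geodesic enters the hole of such an annulus. It spends no more time in the hole than it would take to go around, and it must cross the annulus. So its time in the hole is at most $\Lambda$ times its time in the annulus. Iterating, the fraction of its time spent in any ball of radius $e^{-k}$ is at most about $e^{-ck/\Lambda}$.

With the Poincar\'e inequality this would give only $V\le C\Lambda$, which is useless. But by rotation invariance, the \emph{expected} fraction of time spent in a \emph{fixed} such ball is $O(e^{-k})$. Hypercontractivity turns this into a gain of a factor $1/k$ at scale $e^{-k}$, so that
\[
V\le C\sum_{k\ge1}k^{-1}e^{-ck/\Lambda}+C\le C(1+\log\Lambda).
\]
The two inequalities together bound $V$.

In \textbf{Section~\ref{sec-scaling}} we derive the existence and positivity of $Q$ and bound distances from a point. In \textbf{Section~\ref{sec-tight}} we pass to the limit.

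\section{Preliminaries}\label{sec-prelim}

\subsection{Basic notation}

The constants $C,c>0$ may change from line to line. They depend only on $\xi$ and on any parameters shown as subscripts, and $\asymp$ denotes equality up to such constants. We write $B_\rho=B_\rho(0)$ and $\|f\|_K=\sup_K|f|$. Fix
\[
R:=500,\qquad r_k:=(4R)^{-k},\qquad \mcl Z_k:=\tfrac12r_k\mathbb Z^2,\qquad n(\ep):=\max\{k:r_k\ge\ep\}.
\]
Every point is at distance less than $r_k/2$ from $\mcl Z_k$. Let $A(z,r):=\{x:r\le|x-z|\le Rr\}$ and $A:=A(0,1)$.

A \emph{circuit} is a closed path $\pi$. Its \emph{hull} $\wh\pi$ is the complement of the unbounded component of $\C\setminus\pi$. We use two elementary facts. A connected set which meets $\wh\pi$ but is not contained in $\wh\pi$ must meet $\pi$. Disjoint circuits have disjoint or nested hulls.

For a continuous function $f$, let $\len(P;f):=\int_Pe^{\xi f}|dx|$. The distances \emph{across} and \emph{around} $A(z,r)$ are
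\begin{align*}
L(z,r;f)&:=\min\{\len(P;f):P\text{ joins the two boundary circles of }A(z,r)\},\\
O(z,r;f)&:=\min\{\len(\pi;f):\pi\subset A(z,r)\text{ is a circuit with }z\in\wh\pi\}.
\end{align*}
The minima exist by the Arzel\`a--Ascoli theorem. Their logarithms are $\xi$-Lipschitz functions of $f|_{A(z,r)}$ for the uniform norm. Each circuit in the second definition has $\overline{B_r(z)}\subset\wh\pi$ and meets every path across $A(z,r)$.

\begin{lem}\label{lem-glue}
Let $K_1,K_2,P$ be connected sets such that $P$ meets both $K_1$ and $K_2$. Suppose the hulls of the circuits $\pi_1,\dots,\pi_N$ cover $P$, and no one hull contains $K_1$ or $K_2$. Then $\bigcup_i\pi_i$ contains a path from $K_1$ to $K_2$ whose length is at most $\sum_i\len(\pi_i;f)$.
\end{lem}
\begin{proof}
Pass to a minimal subcover. Now each hull meets $P$ and no two hulls are nested. The intersection graph of the hulls is connected because $P$ is connected, and two hulls intersect only if their circuits do. Some hull meets $K_1$, so its circuit meets $K_1$; likewise for $K_2$. Follow a chain of distinct circuits from the one to the other.
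\end{proof}

\subsection{White-noise decomposition}

Let $W$ be white noise on $\C\times(0,\infty)$ with intensity $\nu(dy,dt)=t^{-3}\,dy\,dt$. Put
\[
\kappa(x):=\sqrt{2/\pi}\,e^{-|x|^2},\qquad k_x(y,t):=\kappa\Big(\frac{x-y}t\Big),\qquad\Phi_E(x):=\int_Ek_x\,dW .
\]
For $0<\ep\le r$, let $\Phi_{\ep,r}:=\Phi_{\C\times(\ep,r)}$. For $\ep\le1$, let $\Phi_\ep:=\Phi_{\ep,1}$. These are smooth fields, and $\Phi_\ep$ has covariance
\begin{equation}\label{eq-cov}
\mcl C_\ep(x,x')=\int_\ep^1e^{-|x-x'|^2/2t^2}\,\frac{dt}t\le C+\min\Big\{\log^+\frac1{|x-x'|},\ \log\frac1\ep\Big\}.
\end{equation}
The law of $\Phi_\ep$ is invariant under Euclidean isometries. For $\ep\le r\le1$, it is the sum of the independent fields $\Phi_r$ and $\Phi_{\ep,r}$. Also $\Phi_{\ep,r}(s\,\cdot)\eqD\Phi_{\ep/s,r/s}$. Since $\Var(\Phi_r(x)-\Phi_r(x'))\le|x-x'|^2/r^2$, fact (G1) of the appendix gives
\begin{equation}\label{eq-osc}
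\P\big[\|\Phi_r-\Phi_r(z)\|_{B_{\rho r}(z)}>s\big]\le C_\rho e^{-c_\rho s^2}.
\end{equation}

\begin{lem}\label{lem-gff}
For each $\ep\in(0,1)$ we can couple $h$ and $W$ so that, with $g_\ep:=h_\ep^*-\Phi_\ep$, the random variables $\{\|g_\ep\|_{B_\rho}\}_{\ep\in(0,1)}$ are tight for every $\rho$.
\end{lem}
\begin{proof}
Modulo constants, the covariance of $h$ is $\int_0^\infty e^{-|x-x'|^2/2t^2}\,dt/t$. Convolving with $p_{\ep^2}$ and substituting $s^2=t^2+\ep^2$ turns this into $\int_\ep^\infty e^{-|x-x'|^2/2s^2}\,ds/s$. So $h_\ep^*$ has the same law modulo constants as $\Phi_\ep+\Psi$, where $\Psi(x):=\int_{\{t>1\}}(k_x-k_0)\,dW$ is smooth and does not depend on $\ep$. Couple so that $g_\ep=\Psi+c_\ep$ with $c_\ep$ a random constant. The averages of $h_\ep^*$ and $\Phi_\ep$ over $B_1$ have bounded variance, so the $c_\ep$ are tight.
\end{proof}

\section{Concentration of the annulus crossing distance}\label{sec-conc}

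\subsection{Statement and setup}

Write $L_\ep(z,r):=L(z,r;\Phi_\ep)$ and $O_\ep(z,r):=O(z,r;\Phi_\ep)$, and omit $(z,r)$ when it equals $(0,1)$. For $\ep\in(0,1]$, set
\[
m_\ep:=\exp\E\log L_\ep,\qquad V_\ep:=\sup_{\delta\in[\ep,1]}\Var\log L_\delta .
\]

\begin{prop}\label{prop-conc}
We have $\sup_\ep V_\ep<\infty$. Moreover, there is $\theta>0$ such that for all $\ep\in(0,1]$,
\[
\E\big[(m_\ep/L_\ep)^\theta+(L_\ep/m_\ep)^\theta+(O_\ep/m_\ep)^\theta\big]\le C.
\]
\end{prop}

Let $\ep<1$. Let $P$ be a minimizing path for $L_\ep$, and let $\mu$ be the probability measure on $A$ given by $L_\ep^{-1}e^{\xi\Phi_\ep}|dx|$ along $P$. We first identify $\mu$ with the gradient of $\log L_\ep$.

Take the Karhunen--Lo\`eve expansion $\Phi_\ep|_A=\sum_iX_ie_i$, with $X=(X_i)$ independent standard Gaussians, and write $\log L_\ep=F(X)$. Since $F$ is Lipschitz in each coordinate, all its partial derivatives exist a.s. Using $P$ as a competitor, we see that adding $s$ to $X_i$ increases $F$ by at most $\log\int e^{\xi se_i}\,d\mu$. This holds for both signs of $s$, so
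\begin{equation}\label{eq-grad}
\bdy_iF(X)=\xi\int e_i\,d\mu .
\end{equation}
The kernel $\mcl C_\ep$ has a strictly positive Fourier transform, so no non-zero signed measure on $A$ annihilates every $e_i$. Hence~\eqref{eq-grad} shows that a.s.\ $\mu$ does not depend on the choice of $P$, and that $\mu$ is a measurable function of $X$. It follows that $\E\mu$ is a rotation invariant probability measure on $A$, and so
\begin{equation}\label{eq-rot}
\E\mu(B_r(z))\le Cr\qquad\text{for all }z\in\C,\ r>0 .
\end{equation}
By~\eqref{eq-grad}, $|\nabla F|^2=\xi^2\iint\mcl C_\ep\,d\mu\,d\mu\le\xi^2\log(1/\ep)$. Thus $V_\ep<\infty$ by (G4).

\subsection{An RSW estimate}

\begin{lem}\label{lem-rsw}
For all $\ep\in(0,1]$, $s>0$ and $T\ge1$,
\[
\P[O_\ep>Ts]\le C\,\P[L_\ep>s]^c+CT^{-1/2}.
\]
\end{lem}
\begin{proof}
\textit{Step 1: localizing the endpoints.}
Every path across $A$ crosses between the long sides of $S:=[1,2]\times[-2,2]$, or of one of its rotations by multiples of $\pi/2$, while staying in that rectangle. Cut the long sides into segments of length $\delta:=10^{-5}$. For segments $I,J$ on opposite sides of one rectangle, let $L_{IJ}$ be the least $\Phi_\ep$-length of a path from $I$ to $J$ in that rectangle. Let $N_0$ be the number of such pairs.

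The events $\{L_{IJ}>s\}$ are increasing, and their intersection implies $L_\ep>s$. Since $\mcl C_\ep\ge0$, (G3) provides a pair with
\begin{equation}\label{eq-sqrt}
\P[L_{IJ}>s]\le\P[L_\ep>s]^{1/N_0}.
\end{equation}
By symmetry, we may take $I$ and $J$ on the left and right sides of $S$.

\medskip\noindent\textit{Step 2: a conformal map.}
Let $a$ be the midpoint of $I$ minus $\delta$, and let $b$ be the midpoint of $J$ plus $\delta$. On the strip $\{\operatorname{Re}a<\operatorname{Re}x<\operatorname{Re}b\}$, define
\[
f(x):=30\big(\log(x-a)-\log(b-x)\big).
\]
This map is injective, since $e^{f/30}$ is a M\"obius map. It satisfies $|\operatorname{Im}f|<100$, with $\operatorname{Re}f\le-300$ on $I$ and $\operatorname{Re}f\ge300$ on $J$. So it sends each path from $I$ to $J$ in $S$ to a path containing a lengthwise crossing of $S':=[-300,300]\times[-100,100]$. On the $\delta/2$-neighborhood $U$ of $S$,
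\[
1\le|f'(x)|=\frac{30|b-a|}{|x-a||b-x|}\le C .
\]

\medskip\noindent\textit{Step 3: transporting the field.}
The injective map $\mcl T(y,t):=(f(y),|f'(y)|t)$ on $U\times(0,\infty)$ preserves $\nu$. Let $\wt W$ be the image of $W$ under $\mcl T$, extended by independent white noise outside $f(U)\times(0,\infty)$. Define $\wt\Phi$ from $\wt W$. Put $H:=\C\times(\ep,1)$, $E:=U\times(\ep,1)$, and
\[
E_1:=H\cap\mcl T(U\times(0,\ep]),\qquad E_2:=H\setminus(f(U)\times(0,\infty)),\qquad E_3:=\mcl T(E)\setminus H .
\]
Because $|f'|\ge1$, we have $\one_H=\one_{\mcl T(E)}+\one_{E_1}+\one_{E_2}-\one_{E_3}$. Hence $\wt\Phi_\ep\circ f=\Phi_\ep+\Xi+g$ on $S$, where
\[
\Xi:=\wt\Phi_{E_1}\circ f,\qquad g:=\big(\wt\Phi_{\mcl T(E)}\circ f-\Phi_E\big)+\wt\Phi_{E_2}\circ f-\wt\Phi_{E_3}\circ f-\Phi_{H\setminus E}.
\]
The field $\Xi$ is determined by $W|_{\{t\le\ep\}}$, so it is independent of $\Phi_\ep$. Also $\Var\Xi(x)\le C$, since $E_1\subset\{\ep<t\le C\ep\}$.

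We claim that $\|g\|_S$ has a Gaussian tail, uniformly in $\ep$. Each of the last three terms of $g$ involves only noise at points $(y,t)$ with $t\le C$ for which either $t\ge1$ or $y$ is at distance at least $c$ from the point of evaluation. So their kernels, and the gradients of their kernels, are bounded in $L^2(\nu)$. The first term is $\int_E\Delta_x\,dW$, where
\[
\Delta_x(y,t)=\kappa\Big(q(x,y)\frac{x-y}t\Big)-\kappa\Big(\frac{x-y}t\Big),\qquad q(x,y):=\frac{f(x)-f(y)}{f'(y)(x-y)} .
\]
On $\overline U\times\overline U$, the function $q$ is smooth, does not vanish, and equals $1+O(|x-y|)$. Therefore
\[
|\Delta_x|\le Cte^{-c|x-y|^2/t^2},\qquad|\nabla_x\Delta_x|\le Ct^{-1}e^{-c|x-y|^2/t^2}.
\]
This gives $\int_E\Delta_x^2\,d\nu\le C$ and
\[
\int_E(\Delta_x-\Delta_{x'})^2\,d\nu\le C\int_0^1\min\{t^4,|x-x'|^2\}\,t^{-3}\,dt\le C|x-x'|.
\]
The claim now follows from (G1).

\medskip\noindent\textit{Step 4: conclusion.}
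Choose, as a function of $\Phi_\ep$, a path $P$ from $I$ to $J$ in $S$ of length at most $2L_{IJ}$. Then
\[
\len(f(P);\wt\Phi_\ep)\le Ce^{\xi\|g\|_S}\len(P;\Phi_\ep+\Xi),\qquad\E[\len(P;\Phi_\ep+\Xi)\mid\Phi_\ep]\le CL_{IJ}.
\]
Apply Markov's inequality to each of the two random factors. We find that $S'$ has a lengthwise crossing of $\wt\Phi_\ep$-length at most $Ts/4$, except with probability $\P[L_{IJ}>s]+CT^{-1/2}$. Four congruent copies of $S'$ cover $[-300,300]^2\setminus(-100,100)^2\subset A$, and their lengthwise crossings contain a circuit around $0$. A union bound and~\eqref{eq-sqrt} finish the proof.
\end{proof}

\subsection{Bounds for distances around and across annuli}

For $\ep\le r\le1$, let
\[
w_\ep(z,r):=r\,m_{\ep/r}\,e^{\xi\Phi_r(z)}.
\]
Given $\lambda\ge1$, an index $j\in\{1,\dots,n(\ep)\}$ is \emph{good at $z$} if
\begin{equation}\label{eq-good}
L_\ep(z,r_j)\ge e^{-\lambda}w_\ep(z,r_j)\qquad\text{and}\qquad O_\ep(z,r_j)\le e^{\lambda}w_\ep(z,r_j),
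\end{equation}
and \emph{bad} otherwise. For $1\le k\le n(\ep)$, let $G_k^\ep(\zeta,\rho)$ be the event that at each $z\in\mcl Z_k\cap B_\rho$, at most $\zeta k$ of the indices $1,\dots,k$ are bad.

\begin{lem}\label{lem-good}
For each $\zeta\in(0,1/2]$ there is $C_\zeta\geq 1$ such that if $\lambda\ge C_\zeta(1+\sqrt{V_\ep})$, then
\[
\P[G_k^\ep(\zeta,\rho)]\ge1-C\rho^2r_k\qquad\text{for all }1\le k\le n(\ep),\ \rho\ge1 .
\]
\end{lem}
\begin{proof}
By a union bound and translation invariance, it suffices to show that more than $\zeta k$ indices are bad at $0$ with probability at most $2r_k^3$. The sets
\[
E_j:=\{(y,t):r_j/2<|y|<2Rr_j,\ \ep<t<r_j\}
\]
are disjoint, so the fields $\Phi_{E_j}$ are independent. On $A(0,r_j)$, write
\[
\Phi_\ep=\Phi_{r_j}(0)+\Phi_{E_j}+f_j+f_j',\qquad f_j:=\Phi_{r_j}-\Phi_{r_j}(0),\qquad f_j':=\Phi_{\ep,r_j}-\Phi_{E_j}.
\]
All norms below are over $A(0,r_j)$.

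\medskip\noindent\textit{Step 1: the remainders.}
Let $r=r_j$ and $x\in A(0,r)$. Let $\gamma_x(y,t)$ be the white-noise kernel of either $f_j(x)$ or $f_j'(x)$. Then
\[
|\gamma_x|+r|\nabla_x\gamma_x|\le C\frac rt\,e^{-c(r+|y|)^2/t^2}\le CH_r(y,t),\qquad H_r(y,t):=\frac{rt^2}{(r+t+|y|)^3}.
\]
For $f_j$ this is the mean value theorem, as $t\ge r$. For $f_j'$ it holds because $t<r$ and $|x-y|\ge c(r+|y|)$ on the support of the kernel. For $r\le s$, the substitution $v=t+|y|$ gives
\[
\int H_rH_s\,d\nu\le Crs\int_0^\infty\frac{v^3\,dv}{(r+v)^3(s+v)^3}\le C\,\frac rs .
\]
By (G1) and scaling, $\E\|f_j\|+\E\|f_j'\|\le C$. Moreover, $\sum_{j\le k}\|f_j+f_j'\|$ is the supremum of the Gaussian variables $\sum_{j\le k}\pm(f_j+f_j')(x_j)$, and their variances are at most $C\sum_{i,j\le k}(4R)^{-|i-j|}\le Ck$. By (G2),
\begin{equation}\label{eq-remainder}
\P\Big[\sum_{j\le k}\|f_j+f_j'\|\ge(C+u)k\Big]\le e^{-cu^2k}\qquad\text{for }u>0.
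\end{equation}

\medskip\noindent\textit{Step 2: the independent parts.}
Put $\delta:=\ep/r_j\in[\ep,1]$ and
\[
U_j:=\max\Big\{\log\frac{r_jm_\delta}{L(0,r_j;\Phi_{E_j})},\ \log\frac{O(0,r_j;\Phi_{E_j})}{r_jm_\delta}\Big\}.
\]
The $U_j$ are independent. Replacing $\Phi_{E_j}$ by $\Phi_{\ep,r_j}$ changes $U_j$ by at most $\xi\|f_j'\|$. By scaling, it produces a variable with the law of $\max\{\log(m_\delta/L_\delta),\log(O_\delta/m_\delta)\}$. Apply Chebyshev's inequality to $\log L_\delta$, and Lemma~\ref{lem-rsw} with $s=e^{\lambda/8}m_\delta$ and $T=e^{\lambda/8}$. This gives
\[
\P[U_j>\lambda/2]\le\eta:=C(V_\ep/\lambda^2)^c+C/\lambda ,
\]
and $\eta$ is as small as we wish if $C_\zeta$ is large.

If $j$ is bad at $0$, then $U_j>\lambda/2$ or $\xi\|f_j+f_j'\|>\lambda/2$. The first alternative holds for at least $\zeta k/2$ indices with probability at most $2^k\eta^{\zeta k/2}$. If the second holds for at least $\zeta k/2$ indices, then the sum in~\eqref{eq-remainder} is at least $\zeta\lambda k/(4\xi)$. For large $C_\zeta$, both probabilities are at most $r_k^3$.
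\end{proof}

\subsection{Hole-filling}

For the rest of this section, set
\[
\lambda:=C_{1/2}(1+\sqrt{V_\ep}),\qquad\beta:=\tfrac14e^{-2\lambda},\qquad M_k:=\max_{z\in\mcl Z_k}\mu(B_{r_k}(z)).
\]

\begin{lem}\label{lem-hole}
On $G_k^\ep(1/2,R+1)$ we have $M_k\le e^{-\beta k}$. Consequently $\E M_k\le Ce^{-\beta k}$ for $1\le k\le n(\ep)$.
\end{lem}
\begin{proof}
Parametrize the minimizing path $P$ by $\Phi_\ep$-length. Let $j$ be good at $z$, put $r=r_j$, and suppose that $P$ meets $B_r(z)$. Let $\pi$ attain $O_\ep(z,r)$, and let $s$ and $t$ be the first and last times at which $P$ is in $\wh\pi$.

There is a path of length at most $s$ from $\bdy B_1$ to $\pi$. Indeed, if $s>0$ then $P(s)\in\pi$. If $s=0$, then $\bdy B_1$ meets $\wh\pi$, which has diameter at most $2Rr_1=1/2$, so $\bdy B_1$ meets $\pi$. Likewise there is a path of length at most $L_\ep-t$ from $\pi$ to $\bdy B_R$. The minimality of $P$ now gives $t-s\le O_\ep(z,r)$. On the other hand, $P$ has to cross $A(z,r)$. Therefore
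\[
L_\ep\,\mu(B_r(z))\le O_\ep(z,r)\le e^{2\lambda}L_\ep(z,r)\le e^{2\lambda}L_\ep\,\mu\big(B_{Rr}(z)\setminus B_r(z)\big).
\]
Add $e^{2\lambda}L_\ep\,\mu(B_r(z))$ to both ends, and use $Rr_j\le r_{j-1}$, to get
\[
\mu(B_{r_j}(z))\le(1+e^{-2\lambda})^{-1}\mu(B_{r_{j-1}}(z)).
\]
This is also true if $P$ misses $B_r(z)$. On $G_k^\ep(1/2,R+1)$, it holds for at least $k/2$ indices $j\le k$ at each $z\in\mcl Z_k\cap B_{R+1}$. The balls centered at other points of $\mcl Z_k$ have no mass. So $M_k\le(1+e^{-2\lambda})^{-k/2}\le e^{-\beta k}$. The bound on the mean follows from Lemma~\ref{lem-good}.
\end{proof}

\subsection{The variance bound}

\begin{lem}\label{lem-var}
For all $\ep\in(0,1)$, we have $\Var\log L_\ep\le C\log(1/\beta)$.
\end{lem}
\begin{proof}
Let $n=n(\ep)$. If $|x-x'|\le r_k/2$, then $x$ and $x'$ lie in a common ball $B_{r_k}(z)$ with $z\in\mcl Z_k$. So by~\eqref{eq-cov}, any two probability measures $\mu,\mu'$ satisfy
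\begin{equation}\label{eq-energy}
\iint\mcl C_\ep\,d\mu\,d\mu'\le C+C\sum_{k=1}^n\sum_{z\in\mcl Z_k}\mu(B_{r_k}(z))\,\mu'(B_{r_k}(z)).
\end{equation}
Let $X^\tau$ be a $\tau$-correlated copy of $X$, as in the appendix, and let $\mu^\tau$ be its geodesic measure. By (G4) and~\eqref{eq-grad},
\begin{equation}\label{eq-dyn}
\Var\log L_\ep=\xi^2\int_0^1\E\iint\mcl C_\ep\,d\mu\,d\mu^\tau\,d\tau .
\end{equation}
Fix a ball $B=B_{r_k}(z)$. Hypercontractivity (G5), then $\mu(B)\le1$, then~\eqref{eq-rot} give
\[
\E[\mu(B)\mu^\tau(B)]\le\E[\mu(B)^{1+\tau}]^{\frac2{1+\tau}}\le\E[\mu(B)^{1+\tau}]\;\E[\mu(B)]^{\frac{1-\tau}2}\le Ce^{-(1-\tau)k}\,\E[\mu(B)^{1+\tau}].
\]
For fixed $k$ these balls have bounded overlap. By Jensen's inequality and Lemma~\ref{lem-hole},
\[
\sum_{z\in\mcl Z_k}\E\big[\mu(B_{r_k}(z))^{1+\tau}\big]\le C\,\E[M_k^\tau]\le Ce^{-\tau\beta k}.
\]
Inserting these bounds in~\eqref{eq-energy} and~\eqref{eq-dyn} yields
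\[
\Var\log L_\ep\le C+C\int_0^1\sum_{k\ge1}e^{-(1-\tau+\tau\beta)k}\,d\tau\le C+C\int_0^1\frac{d\tau}{1-\tau+\tau\beta}\le C\log\frac1\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-conc}]
Lemma~\ref{lem-var} says that $\Var\log L_\delta\le C(1+\sqrt{V_\delta})$ for every $\delta$. Since $V_\delta\le V_\ep$ for $\delta\ge\ep$, we get $V_\ep\le C(1+\sqrt{V_\ep})$. As $V_\ep$ is finite, $V_\ep\le C$. In particular $\beta\ge c$.

Let $N$ be the largest $k\le n(\ep)$ for which $G_k^\ep(1/2,R+1)$ fails, with $N=0$ if there is none. Lemma~\ref{lem-good} gives $\P[N\ge k]\le Cr_k$. By~\eqref{eq-energy} and Lemma~\ref{lem-hole},
\[
|\nabla F|^2\le C+C\sum_{k\le n(\ep)}M_k\le C(1+N).
\]
Now (G6) bounds $\E[(L_\ep/m_\ep)^{\pm\theta}]$ for small $\theta$. Lemma~\ref{lem-rsw} with $s=Tm_\ep$ then gives $\P[O_\ep>T^2m_\ep]\le CT^{-c}$. Decreasing $\theta$ completes the proof.
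\end{proof}

From now on, we define good indices and the events $G_k^\ep(\zeta,\rho)$ using the constant $\lambda=C_\zeta(1+\sup_\delta\sqrt{V_\delta})$, which does not depend on $\ep$.

\section{Scaling constants and distances from a point}\label{sec-scaling}

\subsection{Comparison of nearby scales}

\begin{lem}\label{lem-nearby}
\begin{enumerate}[(i)]
\item $m_{\ep/M}\asymp m_\ep$, uniformly in $\ep\in(0,1]$ and $M\in[1,4R]$.
\item For fixed $z$ and $r\le1$, the variables $O_\ep(z,r)/m_\ep$ and $m_\ep/L_\ep(z,r)$ for $\ep\le r$ are tight.
\item $\frk a_\ep\asymp m_\ep$ for small $\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) First let $M\in[4R,(4R)^2]$. Any path across $A(0,M)$ crosses one of the annuli $A(z,1)$ with $z\in\mathbb Z^2\cap B_{M+1}$. Also, Lemma~\ref{lem-glue} with $P=[M,RM]$ bounds $L_\ep(0,M)$ by a sum of boundedly many terms $O_\ep(z,1)$. So $\log(L_\ep(0,M)/m_\ep)$ is tight, uniformly in $\ep$ and $M$, by Proposition~\ref{prop-conc}. But
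\[
L_\ep(0,M)\eqD M\,L(0,1;\Phi_{\ep/M}-\Phi_{1/M}),
\]
so $\log(L_\ep(0,M)/m_{\ep/M})$ is tight as well. Hence $m_{\ep/M}\asymp m_\ep$. For $M\in[1,4R]$, compare both quantities with $m_{\ep/(4RM)}$.

(ii) Write $\Phi_\ep=\Phi_r+\Phi_{\ep,r}$, re-scale the second term, and use Proposition~\ref{prop-conc} and (i).

(iii) Every left-right crossing of $[0,1]^2$ crosses one of a fixed finite family of annuli $A(z,r_1)$. Conversely, apply Lemma~\ref{lem-glue} to the two vertical sides, the horizontal midline, and circuits around finitely many annuli $A(z,r_1)$ centered on the midline. The resulting path stays in $\{1/4\le\operatorname{Im}x\le3/4\}$, so it contains a crossing of the square. By (ii) and Lemma~\ref{lem-gff}, the logarithm of the ratio of the $D_h^\ep$-crossing length to $m_\ep$ is tight. This gives (iii).
\end{proof}

\subsection{Existence of the exponent}

\begin{prop}\label{prop-scaling}
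There is $Q\in\mathbb R$ such that for each $\eta>0$,
\begin{equation}\label{eq-scaling}
C_\eta^{-1}r^{\xi Q+\eta}\le\frac{r\,m_{\ep/r}}{m_\ep}\le C_\eta r^{\xi Q-\eta}\qquad\text{for all }0<\ep\le r\le1 .
\end{equation}
In particular, $m_\ep=\ep^{1-\xi Q+o(1)}$.
\end{prop}
\begin{proof}
Let $u(t):=\log m_{e^{-t}}$. Lemma~\ref{lem-nearby}(i) gives $|u(s)-u(s')|\le C(1+|s-s'|)$. We will show that for each $\eta>0$,
\begin{equation}\label{eq-additive}
|u(s+t)-u(s)-u(t)|\le\eta t+C_\eta\qquad\text{for all }s,t\ge0 .
\end{equation}
Granting this, $|u(Nt)-Nu(t)|\le N(\eta t+C_\eta)$ for $N\in\N$. So every limit point of $u(s)/s$ as $s\to\infty$ is within $\eta+C_\eta/t$ of $u(t)/t$. Thus $u(s)/s$ has a limit, which we call $\xi Q-1$, and $|u(t)-(\xi Q-1)t|\le\eta t+C_\eta$. Together with~\eqref{eq-additive}, this gives~\eqref{eq-scaling}.

In proving~\eqref{eq-additive}, we may assume that $r:=e^{-t}=r_k$ with $k$ large. Put $\delta:=e^{-s}$ and $\ep:=\delta r$. Fix $\zeta\in(0,1/2)$, and work on the event $G_k^\ep(\zeta,R+1)\cap G_k^r(\zeta,R+1)$. At each $z\in\mcl Z_k\cap B_{R+1}$, some $j\in[(1-2\zeta)k,k]$ is good for both $\Phi_\ep$ and $\Phi_r$. Let $s_z:=r_j\in[r,r^{1-2\zeta}]$. By Lemma~\ref{lem-nearby}(i),
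\[
\frac{w_\ep(z,s_z)}{w_r(z,s_z)}=\frac{m_{\delta r/s_z}}{m_{r/s_z}}\in\big[C^{-1}r^{C\zeta}m_\delta,\ Cr^{-C\zeta}m_\delta\big].
\]
So $O_\ep(z,s_z)\le C_\zeta r^{-C\zeta}m_\delta L_r(z,s_z)$.

Let $P$ attain $L_r$, and consider the points $z\in\mcl Z_k$ at distance less than $r$ from $P$. The balls $B_{s_z}(z)$ cover $P$, and $P$ crosses each $A(z,s_z)$. No point lies in more than $Cr^{-4\zeta}$ of these annuli. By Lemma~\ref{lem-glue},
\[
L_\ep\le\sum_zO_\ep(z,s_z)\le C_\zeta r^{-C\zeta}m_\delta\sum_zL_r(z,s_z)\le C_\zeta r^{-C\zeta}m_\delta L_r .
\]
Exchanging the roles of the two fields gives $L_r\le C_\zeta r^{-C\zeta}m_\delta^{-1}L_\ep$. By Lemma~\ref{lem-good} and Proposition~\ref{prop-conc}, with positive probability these inequalities hold together with $L_\ep\asymp m_\ep$ and $L_r\asymp m_r$. Taking $\zeta$ small proves~\eqref{eq-additive}.
\end{proof}

\subsection{Positivity of $Q$}

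\begin{proof}[Proof of Proposition~\ref{prop-Q}]
The asymptotics of $\frk a_\ep$ follow from Lemma~\ref{lem-nearby}(iii) and Proposition~\ref{prop-scaling}. In the rest of the proof, $o(1)$ denotes a quantity tending to $0$ in probability as $\ep\to0$.

Let $n=n(\ep)$, so that $r_n\asymp\ep$. By~\eqref{eq-osc} and a union bound, the oscillation of $\Phi_\ep$ on the balls $B_{r_n}(x)$, $x\in A$, is uniformly $o(1)\log(1/\ep)$. So a path of diameter at least $1$ through $x\in A$ has $\Phi_\ep$-length at least $\ep^{1+o(1)}e^{\xi\Phi_\ep(x)}$ inside $B_{r_n/2}(x)$.

For a path $P$ attaining $L_\ep$, this length is at most $M_nL_\ep$. By Lemma~\ref{lem-hole}, $M_nL_\ep\le\ep^{\chi+1-\xi Q+o(1)}$ for a constant $\chi>0$. Hence
\begin{equation}\label{eq-max}
\max_P\Phi_\ep\le(Q-\chi/\xi+o(1))\log(1/\ep).
\end{equation}
Next let $\pi$ attain $O(0,1;-\Phi_\ep)$. Since $-\Phi_\ep\eqD\Phi_\ep$, its length for the field $-\Phi_\ep$ is at most $\ep^{1-\xi Q+o(1)}$. The same reasoning gives
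\[
\max_\pi(-\Phi_\ep)\le(Q+o(1))\log(1/\ep).
\]
Adding the two bounds at a point of $P\cap\pi$ yields $2Q\ge\chi/\xi>0$.

Finally, let $\xi'>\xi$. By~\eqref{eq-max}, the length of $P$ with parameter $\xi'$ is at most $\ep^{1-\xi Q-(\xi'-\xi)(Q-\chi/\xi)+o(1)}$. So $\xi'Q(\xi')\le\xi Q+(\xi'-\xi)(Q-\chi/\xi)<\xi'Q$.
\end{proof}

\subsection{Distances from a fixed point}

Let $\omega_\ep(z,r)$ be the sum of $O_\ep(z,r)$ and the least $\Phi_\ep$-length of a path from $z$ to $\bdy B_{Rr}(z)$. It bounds the total length of a connected set made of a circuit around $A(z,r)$ and a path from $z$ to that circuit.

\begin{lem}\label{lem-point}
There is $\theta\in(0,1)$ such that $\E[(\omega_\ep(z,r)/m_\ep)^\theta]\le Cr^c$ for all $z\in\C$ and $\ep\le r\le1$.
\end{lem}
\begin{proof}
Let $s\in[\ep,1]$. By~\eqref{eq-osc} and the Cauchy--Schwarz inequality,
\[
\E\exp\Big(\theta\xi\sup_{B_{2Rs}(x)}\Phi_s\Big)\le Cs^{-\theta^2\xi^2}.
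\]
Write $\Phi_\ep=\Phi_s+\Phi_{\ep,s}$, and use independence, Proposition~\ref{prop-conc} and~\eqref{eq-scaling}. Since $Q>0$, for small $\theta$ we get
\begin{equation}\label{eq-moment}
\E[(O_\ep(x,s)/m_\ep)^\theta]\le Cs^{\theta\xi Q/2-\theta^2\xi^2}\le Cs^c .
\end{equation}
Similarly, $\ep/m_\ep\le C\ep^{\xi Q/2}$ gives $\E[(\len([0,2R\ep];\Phi_\ep)/m_\ep)^\theta]\le C\ep^c$.

We may take $z=0$. Let $s_i:=r(1-\frac1{2R})^i$ and $x_i:=2Rs_i$, and let $I$ be the last index with $s_I\ge\ep$. The hull of a circuit around $A(x_i,s_i)$ contains $[x_{i+1},x_i]$. It does not contain $0$, and it does not contain $\bdy B_{2Rr}$. Lemma~\ref{lem-glue}, with $K_1=[0,x_{I+1}]$, $K_2=\bdy B_{2Rr}$ and $P=[x_{I+1},x_0]$, therefore gives
\[
\omega_\ep(0,r)\le O_\ep(0,r)+\len([0,2R\ep];\Phi_\ep)+\sum_{i=0}^IO_\ep(x_i,s_i).
\]
Now use the subadditivity of $t\mapsto t^\theta$ and sum~\eqref{eq-moment} over $i$.
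\end{proof}

\section{Tightness of LFPP}\label{sec-tight}

\subsection{Subsequential limits}\label{sec-ssl}

Put $d_\ep:=\frk a_\ep^{-1}D_h^\ep$, and for each $\ep$ use the coupling of Lemma~\ref{lem-gff}. Let $N_\ep(\zeta,\rho)$ be the largest $k\le n(\ep)$ for which $G_k^\ep(\zeta,\rho)$ fails, or $0$ if there is none. Let $Y_\ep(u,j)$ be $\Phi_{r_j}(u)$ minus the average of $\Phi_\ep$ over $\bdy B_{r_j}(u)$. For $\ep\le r_j$, this is a centered Gaussian variable of variance at most $C$: split $\Phi_\ep=\Phi_{r_j}+\Phi_{\ep,r_j}$ and use~\eqref{eq-cov} and scaling.

Consider the following countable family, indexed by $\rho,j,s\in\N$, $u\in\Q^2$ and rational $\zeta\in(0,1/2]$:
\begin{enumerate}[(a)]
\item $d_\ep\in\mcl X$;
\item $\|g_\ep\|_{B_\rho}$, \ $N_\ep(\zeta,\rho)$, \ $\omega_\ep(u,r_j)/m_\ep$ \ and \ $m_\ep/L_\ep(u,r_j)$, with values in $[0,\infty)$;
\item $h\in H^{-1}_{\mathrm{loc}}(\C)$, \ the average of $h_\ep^*$ over $\bdy B_{r_j}(u)$, \ $Y_\ep(u,j)$, \ and $d_\ep(\bdy B_s,\bdy B_{Rs})\in[0,\infty]$.
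\end{enumerate}
Each member is tight as $\ep\to0$. For (b), this is Lemmas~\ref{lem-gff}, \ref{lem-good}, \ref{lem-point} and~\ref{lem-nearby}. Item (c) is needed only for Theorem~\ref{thm-properties}.

Any sequence $\ep\to0$ thus has a subsequence $\mcl E$ along which the whole family converges in law. By Skorokhod's theorem, we may realize the couplings $(h,W)$, one for each $\ep\in\mcl E$, on a single probability space so that the convergence is almost sure. All limits below are along $\mcl E$. Write $D_h$ for the limit of $d_\ep$. This proves assertion~1 of Theorem~\ref{thm-tight}. Since the starting sequence was arbitrary, what we prove about $D_h$ applies to every subsequential limit.

Almost surely, each sequence in (b) is bounded. In particular, on each ball $B_\rho$, the $d_\ep$-length of a path agrees with its $\Phi_\ep$-length divided by $m_\ep$, up to a finite random factor independent of $\ep$. We use this without further comment.

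For assertion~4, combine~\eqref{eq-scaling} with $\frk a_\ep\asymp m_\ep$. For $r\le1$ and small $\ep$, the bounds~\eqref{eq-scaling} hold for $r\frk a_{\ep/r}/\frk a_\ep$. For $r>1$, apply this with $(\ep/r,1/r)$ in place of $(\ep,r)$ and take reciprocals. After a diagonal extraction, all the limits $\frk c_r$ exist and satisfy $\frk c_r=r^{\xi Q+o(1)}$.

\subsection{Positivity and the triangle inequality}

\begin{proof}[Proof of assertion 2 of Theorem~\ref{thm-tight}]
Symmetry and $D_h(x,x)=0$ follow from (A) and (B). If $x\ne y$, choose $u\in\Q^2$ and $j$ with $x\in B_{r_j}(u)$ and $|y-u|>Rr_j$. Along a recovery sequence, every path between the two points eventually crosses $A(u,r_j)$. Since $m_\ep/L_\ep(u,r_j)$ is bounded, $D_h(x,y)>0$.

Now let $x,y,z$ be distinct, with $D_h(x,y)$ and $D_h(y,z)$ finite. Let $(x_\ep,y_\ep)$ and $(y_\ep',z_\ep)$ be recovery sequences for these two distances. Fix $\rho>|y|+1$, and fix $j_0\ge1$ with $2Rr_{j_0}<\min\{|x-y|,|z-y|\}$. Let $k$ be larger than $2j_0$ and than $\sup_\ep N_\ep(1/2,\rho)$. Take $v\in\mcl Z_k$ with $|v-y|<r_k/2$.

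For small $\ep$, the disjoint annuli $A(v,r_j)$ with $j_0\le j\le k$ all separate $\{y_\ep,y_\ep'\}$ from $\{x_\ep,z_\ep\}$. At least $k/2-j_0$ of these indices are good at $v$. So the $d_\ep$-distance across one of the good annuli is at most $d_\ep(x_\ep,y_\ep)/(k/2-j_0)$. By~\eqref{eq-good}, the $d_\ep$-distance around it is at most $\Gamma$ times as large, where $\Gamma<\infty$ is random but does not depend on $k$ or $\ep$.

A circuit around this annulus meets every path from $x_\ep$ to $y_\ep$ and every path from $y_\ep'$ to $z_\ep$. Hence
\[
d_\ep(x_\ep,z_\ep)\le\Big(1+\frac\Gamma{k/2-j_0}\Big)d_\ep(x_\ep,y_\ep)+d_\ep(y_\ep',z_\ep).
\]
Let $\ep\to0$ using (A), and then let $k\to\infty$.
\end{proof}

\subsection{Consistency at rational points}

\begin{proof}[Proof of assertion 3 of Theorem~\ref{thm-tight}]
Let $u,v\in\Q^2$ be distinct. By (A), $D_h(u,v)\le\liminf d_\ep(u,v)$. For the other direction, take a recovery sequence $(u_\ep,v_\ep)$, and take $j$ with $2Rr_j<|u-v|$. For small $\ep$, every path from $u_\ep$ to $v_\ep$ crosses both $A(u,r_j)$ and $A(v,r_j)$. So it meets the circuits in the definitions of $\omega_\ep(u,r_j)$ and $\omega_\ep(v,r_j)$. Thus
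\[
\limsup d_\ep(u,v)\le D_h(u,v)+\Gamma\big(\omega(u,j)+\omega(v,j)\big),\qquad\omega(u,j):=\lim\omega_\ep(u,r_j)/m_\ep,
\]
with a random $\Gamma<\infty$ which does not depend on $j$. Lemma~\ref{lem-point} and Fatou's lemma give $\E[\omega(u,j)^\theta]\le Cr_j^c$, so $\omega(u,j)\to0$ a.s.\ as $j\to\infty$. Therefore $d_\ep(u,v)\to D_h(u,v)$ a.s.
\end{proof}

This completes the proof of Theorem~\ref{thm-tight}. The remaining two subsections prove Theorem~\ref{thm-properties}.

\subsection{H\"older continuity and thick points}

Let $h$ now denote the limiting field. The circle averages in (c) converge a.s.\ to $h_{r_j}(u)$, because their joint law with the field converges to that of $(h_{r_j}(u),h)$. The limits $Y(u,j)$ of $Y_\ep(u,j)$ are centered Gaussian with bounded variance. The covariance of the GFF gives $\Var(h_r(x)-h_r(x'))\le C|x-x'|/r$, and $\Var h_r(x)\le\log(1/r)+C_\rho$ for $x\in B_\rho$ and $r\le1$. By (G1), union bounds and the Borel--Cantelli lemma, a.s.\ for each $\rho$ and all large $k$,
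\begin{equation}\label{eq-circle}
|Y(z,j)|+\|h_{r_j}-h_{r_j}(z)\|_{B_{r_j}(z)}\le k^{2/3}\qquad\text{for all }z\in\mcl Z_k\cap B_{\rho+1},\ j\le k.
\end{equation}
In the same way, $\|h_{r_j}\|_{B_\rho}\le(2+o(1))\log(1/r_j)$ as $j\to\infty$.

\begin{lem}\label{lem-lower}
Almost surely, for every $\rho\in\N$ and rational $\zeta\in(0,1/2)$, the following holds for all large $k$. If $x\in B_\rho$ and $|y-x|\ge4Rr_k^{1-\zeta}$, then for some $j\in[(1-\zeta)k,k]$,
\[
D_h(x,y)\ge r_j^{\xi Q+2\zeta}e^{\xi h_{r_j}(x)} .
\]
\end{lem}
\begin{proof}
Take $k>\sup_\ep N_\ep(\zeta,\rho+1)$, and take $z\in\mcl Z_k$ with $|z-x|<r_k/2$. Some index $j\in[(1-\zeta)k,k]$ is good at $z$ for infinitely many $\ep$. The annulus $A(z,r_j)$ separates $x$ from $y$. So for these $\ep$, a recovery sequence eventually satisfies
\[
d_\ep(x_\ep,y_\ep)\ge\Gamma^{-1}r_j^{\xi Q+\zeta}e^{\xi\Phi_{r_j}(z)},
\]
by~\eqref{eq-good} and~\eqref{eq-scaling}. Here $\Gamma$ is random but does not depend on $k,x,y$ or $\ep$. Since $\Phi_\ep=h_\ep^*-g_\ep$,
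\[
\liminf\Phi_{r_j}(z)\ge h_{r_j}(z)+Y(z,j)-\sup_\ep\|g_\ep\|_{B_{\rho+2}}.
\]
Now apply~\eqref{eq-circle}, and absorb the errors in a factor $r_j^\zeta$.
\end{proof}

\begin{proof}[Proof of assertions 3 and 6 of Theorem~\ref{thm-properties}]
If $x$ is $\alpha$-thick with $\alpha>Q$, choose $2\zeta<\xi(\alpha-Q)$ and let $k\to\infty$ in Lemma~\ref{lem-lower}. This gives $D_h(x,y)=\infty$ for all $y\ne x$.

For distinct $x,y\in B_\rho$, take the least $k$ allowed by the lemma. The bound on $\|h_{r_j}\|_{B_\rho}$ then gives
\[
D_h(x,y)\ge\Gamma^{-1}|x-y|^{(\xi(Q+2)+3\zeta)/(1-\zeta)}
\]
with a random $\Gamma<\infty$. As $\zeta$ is arbitrary, this is the H\"older bound.

If $\xi>\xi_{\mathrm{crit}}$, then $Q<2$ by Proposition~\ref{prop-Q}. For $\alpha\in(Q,2)$, there a.s.\ exist $\alpha$-thick points~\cite{hmp}. They are singular, so the inverse map is discontinuous at them.
\end{proof}

\subsection{Singular points, completeness, and geodesics}

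\begin{proof}[Proof of assertions 1, 2, 4 and 5 of Theorem~\ref{thm-properties}]
\textit{Bounded sets.}
Let $\ell_s:=\lim d_\ep(\bdy B_s,\bdy B_{Rs})$. Since $h(s\,\cdot)-h_s(0)\eqD h$, we can write $d_\ep(\bdy B_s,\bdy B_{Rs})$ as $(s\frk a_{\ep/s}/\frk a_\ep)e^{\xi h_s(0)}$ times a copy of $d_{\ep/s}(\bdy B_1,\bdy B_R)$. The logarithm of this last variable is tight, $\Var h_s(0)=\log s$, and $\frk c_s=s^{\xi Q+o(1)}$. So $\ell_s\to\infty$ in probability, and a.s.\ $\limsup_{s\to\infty}\ell_s=\infty$. By (B), $D_h(x,y)\ge\ell_s$ whenever $|x|<s$ and $|y|>Rs$. This proves assertion~2.

\medskip\noindent\textit{Finiteness.}
Let $x,y$ be non-singular, so that $D_h(x,x')$ and $D_h(y,y')$ are finite for some $x'\ne x$ and $y'\ne y$. Recovery sequences provide paths $K_1^\ep,K_2^\ep$ starting from points $x_\ep\to x$ and $y_\ep\to y$. Their $d_\ep$-lengths are bounded, and their diameters exceed $2Rr_k$ for some fixed $k$. Apply Lemma~\ref{lem-glue} with $P=[x_\ep,y_\ep]$ and minimal circuits around a fixed finite family of annuli $A(z,r_k)$, $z\in\mcl Z_k$. The $d_\ep$-lengths of these circuits are bounded, by (b). So $d_\ep(x_\ep,y_\ep)$ is bounded, and $D_h(x,y)<\infty$ by (A).

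For a fixed $z\in\C$, the variables $d_\ep(z,\bdy B_{Rr_1}(z))$ are tight by Lemma~\ref{lem-point}, so their $\liminf$ is a.s.\ finite. By (A) and the compactness of the circle, $z$ is a.s.\ non-singular. Assertion~1 now follows from Fubini's theorem.

\medskip\noindent\textit{Completeness.}
Let $(x_i)$ be a $D_h$-Cauchy sequence of non-singular points. By assertions~2 and~3, it has a Euclidean limit $x$. Lower semicontinuity gives $D_h(x_i,x)\le\liminf_{l\to\infty}D_h(x_i,x_l)$, which tends to $0$ as $i\to\infty$. In particular $x$ is non-singular. This completes assertion~4.

\medskip\noindent\textit{Geodesics.}
A complete metric space in which every pair of points has a midpoint is geodesic~\cite[Theorem 2.4.16]{bbi}. Given non-singular $x,y$, take a recovery sequence $(x_\ep,y_\ep)$. Choose $z_\ep$ whose $d_\ep$-distances to $x_\ep$ and to $y_\ep$ are at most $\frac12d_\ep(x_\ep,y_\ep)+\ep$. Since $\limsup\ell_s=\infty$, the points $z_\ep$ are bounded, and so they have a subsequential limit $z$. By (A), both $D_h(x,z)$ and $D_h(z,y)$ are at most $\frac12D_h(x,y)$. By the triangle inequality, $z$ is a midpoint. This proves assertion~5.
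\end{proof}

\appendix
\section{Appendix: Gaussian estimates}\label{sec-appendix}

These are the classical facts used above. In (G1)--(G3), $g$ is a continuous centered Gaussian process on a compact set $K$.

\begin{enumerate}[(G1)]
\item \emph{Dudley's bound, combined with} (G2)~\cite[Chapters 1 and 2]{at}. Suppose that $K\subset\C$ has diameter at most $\rho$, that $\Var g(x)\le\sigma^2$, and that $\Var(g(x)-g(x'))\le\sigma^2|x-x'|$. Then $\P[\|g\|_K>\sigma s]\le C_\rho e^{-s^2/4}$.
\item \emph{The Borell--TIS inequality}~\cite[Theorem 2.1.1]{at}. If $\Var g(x)\le\sigma^2$ on $K$, then for $s>0$ we have $\P[\sup g\ge\E\sup g+s]\le e^{-s^2/2\sigma^2}$.
\item \emph{Pitt's theorem}~\cite{pitt}. If the covariance of $g$ is non-negative, then $\P[\bigcap_iE_i]\ge\prod_i\P[E_i]$ for finitely many events $E_i=\{F_i(g)>s_i\}$ with $F_i$ continuous and increasing.
\end{enumerate}

Next, let $X,X'$ be independent sequences of independent standard Gaussians, and for $\tau\in[0,1]$ put $X^\tau:=\tau X+\sqrt{1-\tau^2}\,X'$. Let $F(X)$ be a Lipschitz function, for the uniform norm, of a continuous Gaussian process $\sum_iX_ie_i$.

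\begin{enumerate}[(G1)]
\setcounter{enumi}{3}
\item \emph{The variance identity}~\cite{chatterjee}. We have
\[
\Var F=\int_0^1\E\langle\nabla F(X),\nabla F(X^\tau)\rangle\,d\tau\le\E|\nabla F|^2 .
\]
\item \emph{Hypercontractivity}~\cite{nelson}. For bounded measurable $u\ge0$,
\[
\E[u(X)u(X^\tau)]\le\E[u(X)^{1+\tau}]^{2/(1+\tau)}.
\]
\item \emph{The Maurey--Pisier inequality}~\cite[Theorem 2.2]{pisier}. For real $\theta$,
\[
\E e^{\theta(F-\E F)}\le\E\exp\big(\pi^2\theta^2|\nabla F|^2/8\big).
\]
\end{enumerate}

Facts (G3)--(G6) are usually stated in finite dimensions. The first extends by uniform approximation of $g$, and the others by conditioning on finitely many coordinates of $X$ and passing to the limit.

\end{document}
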